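\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\DeclareMathOperator{\trdeg}{tr\,deg}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniform definitions in function fields]{Uniform definitions of
algebraic dependence and of constants in function fields}
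\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{S:introduction}

\begin{definition}
We call a field $k$ \defi{large} (in \cite{PP}, \defi{anti-Mordellic})
if the set of $k$-points of a smooth $k$-curve is always empty or infinite.
\end{definition}

Largeness passes to algebraic extensions. If an integral variety over a
large field $k$ has a smooth $k$-point, then its $k$-points are Zariski
dense. For both facts see \cite[\S1]{Pop96}.

\begin{definition}
Let $K|k$ be a finitely generated field extension. The elements of $K$
that are algebraic over $k$ form its \defi{constant field}.
When $\trdeg(K|k)>0$, we call $K$ a \defi{function field} over $k$.
\end{definition}

\begin{definition}
Unless we say otherwise, a \defi{formula} is a first-order formula in the
language of rings, without parameters. It is \defi{$\forall\exists$} if it
consists of a block of universal quantifiers, then a block of existential
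quantifiers, then a quantifier-free formula. Other prefixes are read in
the same way.
\end{definition}

\begin{theorem}\label{T:main}
For each $n\ge1$ there is a formula $\psi_n(t_1,\ldots,t_n)$ with the
following property. If $k$ is any large field and $K|k$ is any finitely
generated extension, then $\psi_n$ defines the set of $n$-tuples in $K$
that are algebraically dependent over $k$. One can take $\psi_n$ to be
$\exists\forall\exists$, and one can also take it to be
$\forall\exists\forall$.
\end{theorem}

The existence of $\psi_1$, which defines the constant field, is the main
theorem of Poonen and Pop \cite[Theorem~1.4]{PP}. For $n\ge2$ they give a
uniform formula when $k$ is real closed or separably closed
\cite[Theorem~1.7]{PP}. They also give a formula depending on $K$ and $k$
when $k$ is large and ``$2$-cohomologically well behaved''
\cite[Corollary~1.9]{PP}; that condition requires, among other things,
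$\Char k\ne2$ and $\cd_2(k(\sqrt{-1}))<\infty$. Their proofs obtain zeros
of forms from a bound on the cohomological or Diophantine dimension
of $k$. We obtain them by a deformation argument that uses only largeness.

The number of quantifier blocks in Theorem~\ref{T:main} is the least
possible.

\begin{theorem}\label{T:optimal}
For no $n\ge1$ can $\psi_n$ be chosen $\exists\forall$ or $\forall\exists$.
This remains so if $\psi_n$ is required to work only for function fields
over algebraically closed fields of one given characteristic.
\end{theorem}

\begin{theorem}\label{T:predicate}
If a predicate for $k$ is added to the language, then $\psi_n$ can be
chosen $\forall\exists$. For $n\ge2$ it still cannot be chosen
$\exists\forall$.
\end{theorem}

The next corollary shows that \cite[Corollary~1.9]{PP} can be made uniform
in $K$ and $k$. This was asked in \cite[Remark~1.10]{PP}.

\begin{corollary}\label{C:uniform}
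Let $K$ range over the finitely generated extensions of fields $k$ that
are finite fields, number fields, or large fields. For each $n$, each of
the following is expressed by one formula, independent of $K$ and $k$:
\begin{enumerate}
\item $t_1,\ldots,t_n$ are algebraically dependent over $k$;
\item $x$ is algebraic over $k(t_1,\ldots,t_n)$;
\item $\trdeg(K|k)=n$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem~1.5]{PP} (see also Remark~\ref{R:char2}), there are
sentences that tell apart three cases: $K|k$ is algebraic, $K$ is a
function field over a finite field or a number field, or $K$ is a function
field over a large field. In the first case (1) always holds. In the second
it is expressed by the formula of \cite[Theorem~1.4]{Poo07}, which defines
algebraic dependence over the prime field in all finitely generated fields.
In the third it is expressed by $\psi_n$. Statement (2) says that some
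independent subtuple of $(t_1,\ldots,t_n)$, possibly empty, becomes
dependent when $x$ is appended. Statement (3) says that there is an
independent $n$-tuple but no independent $(n+1)$-tuple.
\end{proof}

For the constant field itself we can go beyond large fields.

\begin{theorem}\label{T:algebraic}
One formula defines the constant field in every function field over a
field $k$ that is either large or algebraic over $\Q$.
\end{theorem}

Besides the large case, the case of number fields was known
\cite[Theorem~1.3]{Poo07}. Koenigsmann \cite{Koe02} (see also \cite{FG09})
gave an existential definition, depending on $K$, when $\trdeg(K|k)=1$ and
either $k$ is large or $k^\times/k^{\times m}$ is finite for some $m>1$
prime to the characteristic. Theorem~\ref{T:algebraic} allows all infinite
algebraic extensions of $\Q$.

\begin{remark}
Theorem~\ref{T:algebraic} does not extend to all $k$ of transcendence
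degree $1$ over $\Q$, because $\Q(s,t)$ is a function field over both
$\Q(s)$ and $\Q(t)$.
\end{remark}

\begin{remark}
We leave open whether algebraic dependence is uniformly definable for
arbitrary $k$ once a predicate for $k$ is available. In particular, the
other question in \cite[Remark~1.10]{PP}, which asks this for well behaved
$k$, is not settled here in full. Nor do we prove an analogue of
Theorem~\ref{T:algebraic} for the dependence of two or more elements.
\end{remark}

\section{Defining a large constant field}\label{S:constants}

Here we rework the argument of \cite[\S2]{PP} so as to control its
quantifiers. The sets $S_a$ below are modeled on those in \cite{PP} and
\cite{Koe02}, but they come from different curves.

Let $h=5$ if the characteristic is not $5$, and let $h=7$ otherwise. Put
\[
  f_a(x):=(1+x)(1+ax)(1+a^2x).
\]
For $a\ne0,\pm1$, let $C_a$ be the smooth projective model of $w^h=f_a(x)$.
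The function $-1/x$ makes $C_a$ a geometrically cyclic cover of $\PP^1$ of
degree $h$, branched exactly at $0,1,a,a^2$. So $C_a$ has genus $h-1\ge2$.

\begin{lemma}\label{L:moduli}
Over an algebraically closed field, each isomorphism class of curves
contains $C_a$ for only finitely many $a$. If $C_a$ is isomorphic to a curve
defined over an algebraically closed subfield $\Omega$, then $a\in\Omega$.
\end{lemma}

\begin{proof}
Let $C$ be a curve of genus $\ge2$ over $\Omega$. Its automorphism group is
finite and does not grow when $\Omega$ is extended. Consider the quotients
of $C$ of genus $0$ by subgroups of this group, and the cross-ratios of
their branch points. These form a finite subset of $\Omega$. If $C_a$ is
isomorphic to $C$, this subset contains $a/(a+1)$, which is a cross-ratio
of $0,1,a,a^2$. Both claims follow.
\end{proof}

We need two theorems about a function field $M$ in one variable over an
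algebraically closed field $\Omega$; see
\cite[Th\'eor\`emes 2 and~4]{Sam66}. By Severi's theorem, only finitely many
intermediate fields $L$ of genus $\ge2$ have $M|L$ separable. By the theorem
of Manin, Grauert and Samuel, a smooth projective curve of genus $\ge2$
over $M$ with infinitely many $M$-points is isomorphic over $\overline{M}$
to a curve defined over $\Omega$.

For an element $a$ of a field $K$, set
\begin{align*}
  T_a&:=\{x\in K: f_a(x)\text{ is an $h$-th power in $K$}\},\\
  S_a&:=\{c\in K: \text{there is $x\ne0$ with $x\in T_a$ and $cx\in T_a$}\}.
\end{align*}
The relation $c\in S_a$ is given by one existential formula in all fields.

\begin{lemma}\label{L:Sa}
Let $K|k$ be finitely generated, with $k$ relatively algebraically closed
in $K$.
\begin{enumerate}
\item If $k$ is large and $a\in k$, then $S_a\supseteq k$.
\item If $k$ is infinite, then $S_a\subseteq k$ for some $a\in k$.
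\item The set $S_a$ is finite for every $a\notin k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c\in k$. The curve $w_1^h=f_a(x)$, $w_2^h=f_a(cx)$ is \'etale over
the $x$-line at the point $(x,w_1,w_2)=(0,1,1)$. By largeness it has a
$k$-point with $x\ne0$.

(2) We may assume $K\ne k$. Let $z_1,\ldots,z_r$ be a transcendence basis
of $K|k$, and let $\Omega_i\subseteq\overline{K}$ be the algebraic closure
of $k(z_j:j\ne i)$. Then $K\Omega_i$ is a function field in one variable
over $\Omega_i$, and $K\cap\bigcap_i\Omega_i=k$. Let $p$ be the
characteristic exponent of $k$.

Suppose that $a\in k-\{0,\pm1\}$ and $T_a\not\subseteq k$. Then for some $i$
the field $\Omega_i(C_a)$ embeds in $K\Omega_i$ over $\Omega_i$. If
$K\Omega_i$ is inseparable over the image, then the image consists of $p$-th
powers, and their $p$-th roots form a copy of $\Omega_i(C_{a^{1/p}})$.
Repeating this, we find $m\ge0$ such that $K\Omega_i$ is separable over a
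copy of $\Omega_i(C_{a^{1/p^m}})$. By Severi's theorem and
Lemma~\ref{L:moduli}, all such $a$ lie in finitely many sets
$\{s^{p^m}:m\ge0\}$ with $s\in\kbar$.

These sets miss infinitely many elements of $k$, as in
\cite[Lemma~2.1]{PP}. Indeed, they are finite unless $p>1$ and $k$ contains
an element $\tau$ transcendental over $\F_p$. In that case each of them
contains at most one $\tau^j$ with $p\nmid j$. So $T_a\subseteq k$, and
hence $S_a\subseteq k$, for some $a\in k$.

(3) Choose the transcendence basis above with $z_1=a$. Since
$a\notin\Omega_1$, Lemma~\ref{L:moduli} and the theorem of Manin, Grauert
and Samuel show that $C_a(K\Omega_1)$ is finite. Hence $T_a$ and $S_a$ are
finite.
\end{proof}

\begin{definition}
An element $a\in K$ is \defi{good} if $a\in S_a$ and all $c,c'\in S_a$
satisfy $cc'\in S_a$ and $c'\in S_c$.
\end{definition}

Goodness is expressed by a $\forall\exists$ formula $\gamma(a)$.

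\begin{proposition}\label{P:good}
Let $K|k$ be as in Lemma~\ref{L:Sa}. Then $S_a\subseteq k$ for every good
$a$. If $k$ is large, then good elements exist, and $S_a=k$ for every
good $a$.
\end{proposition}

\begin{proof}
Let $a$ be good and let $c\in S_a$. All positive powers of $c$ lie in $S_a$,
and hence in $S_c$. So $c\in k$ by Lemma~\ref{L:Sa}(3). In particular
$a\in k$, and if $k$ is large then $S_a=k$ by Lemma~\ref{L:Sa}(1). For large
$k$, the element $a$ of Lemma~\ref{L:Sa}(2) has $S_a=k$ and is good, again
by Lemma~\ref{L:Sa}(1).
\end{proof}

\begin{remark}\label{R:char2}
In characteristic $2$, the arXiv version of \cite{PP} uses the curves
$y^2+y=x^5+ax$. That family is in fact isotrivial: over an algebraically
closed field, the substitution $x\mapsto x+s$ and a change of $y$ replace
$a$ by $a+s^4+s^{1/4}$. The results of \cite{PP} are unaffected, since by
Lemma~\ref{L:Sa} the curves $C_a$ above can be used in its place.
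\end{remark}

\section{Some facts about diagonal forms}\label{S:forms}

Fix $n\ge1$ and an integer $\ell\ge2(n+1)^{n-1}$. For $\beta\in\N^n$ write
$|\beta|=\sum\beta_i$ and $y^\beta=\prod y_i^{\beta_i}$. Put
\[
  N:=n\ell,\qquad A:=\{\alpha\in\N^n:|\alpha|=N\},\qquad
  I:=A\times\{1,-1\}.
\]
Since $\#I\le2(N+1)^{n-1}\le2(n+1)^{n-1}\ell^{n-1}\le\ell^n$, we can fix an
injection
\[
  \iota\colon I\to\{0,1,\ldots,\ell-1\}^n.
\]
Note that $|\iota(\alpha,s)|<N$ for all $(\alpha,s)\in I$. For an $n$-tuple
$y$ in a field, define
\[
  q_y:=\sum_{(\alpha,s)\in I}
       \bigl(y^{\iota(\alpha,s)}+s\,y^\alpha\bigr)X_{\alpha,s}^\ell .
\]
Near $y=0$ the first term of each coefficient dominates, and $q_y$ behaves
like part of the generalized Pfister form of \cite[\S1]{Pop02}. Near
infinity the second term dominates, and the coefficients cancel in pairs.
The next two lemmas use these two features.

\begin{lemma}\label{L:anisotropic}
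Let $K|k$ be finitely generated, with $\ell\ne0$ in $k$. Let
$t=(t_1,\ldots,t_n)\in K^n$ be algebraically independent over $k$. Then
there is a nonzero $\Delta\in k[T_1,\ldots,T_n]$ such that
$q_{\lambda(t-b)}$ has no nontrivial zero over $K$ whenever
$\lambda\in k^\times$, $b\in k^n$ and $\Delta(b)\ne0$.
\end{lemma}

\begin{proof}
This is a variant of the valuation argument in \cite[\S1]{Pop02} and
\cite[\S5]{PP}. Extend $t$ to a transcendence basis $t_1,\ldots,t_r$, and
put $k':=k(t_{n+1},\ldots,t_r)$. Let $K_0$ be the separable closure of
$k'(t)$ in $K$. Then $K_0$ is generated over $k'(t)$ by a root of a monic
irreducible polynomial with coefficients in $k'[t]$ and discriminant
$\Delta'(t)\ne0$. Expand the coefficients of $\Delta'$ in a $k$-basis of
$k'$, and let $\Delta$ be a nonzero component.

Let $b$ and $\lambda$ be as in the statement, so that $\Delta'(b)\ne0$. Put
$y:=\lambda(t-b)$. By Hensel's lemma, $K_0$ embeds over $k'(y)$ in the
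fraction field of $\overline{k'}[[y_1,\ldots,y_n]]$. Order $\Z^n$ first by
the sum of the coordinates and then lexicographically. Sending a power
series to its least exponent gives a valuation $v\colon K_0^\times\to\Z^n$
with $v(y^\beta)=\beta$. The extension $K|K_0$ is purely inseparable, so its
degree $\mu$ is prime to $\ell$, and $v$ extends to $K$ with values in
$\mu^{-1}\Z^n$.

The coefficient of $X_{\alpha,s}^\ell$ in $q_y$ has value $\iota(\alpha,s)$,
because $|\iota(\alpha,s)|<|\alpha|$. These values are pairwise distinct
modulo $\ell\mu^{-1}\Z^n$. So when $q_y$ is evaluated at a nonzero vector
over $K$, the nonzero terms have distinct values, and their sum is not zero.
\end{proof}

\begin{lemma}\label{L:isotropic}
Let $K$ be an extension of a large field $k$, with $\ell\ne0$ in $k$. Let
$y\in K^n$, and suppose that $F(y)=0$ for some $F\in k[Y_1,\ldots,Y_n]$ with
$F(0)\ne0$. Then $q_{\lambda y}$ has a nontrivial zero over $K$ for some
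$\lambda\in k^\times$.
\end{lemma}

\begin{proof}
Let $e:=\deg F\ge1$. Let $R_j\subseteq K$ be the $k$-span of the $y^\beta$
with $|\beta|\le j$. If $|\beta|\le j-e$, then the relation $y^\beta F(y)=0$
expresses $y^\beta$ in terms of monomials $y^{\beta'}$ with
$|\beta|<|\beta'|\le j$. Therefore
\begin{equation}\label{E:span}
  R_j\text{ is spanned by the $y^\beta$ with }j-e<|\beta|\le j.
\end{equation}

Put $m:=1+(\ell-1)e$, so that $N+\ell Ne=Nm+Ne$. View the finite-dimensional
$k$-vector spaces $U:=R_{Ne}$ and $W:=R_{Nm+Ne}$ as affine spaces over $k$.
Multiplication in $K$ gives a morphism of $k$-varieties
\[
  \Phi\colon\Aff^1\times U^I\to W,\qquad
  \Phi(\epsilon,X):=\sum_{(\alpha,s)\in I}
  \bigl(\epsilon^{N-|\iota(\alpha,s)|}y^{\iota(\alpha,s)}+s\,y^\alpha\bigr)
  X_{\alpha,s}^\ell .
\]
For $\epsilon\in k^\times$ we have
$\Phi(\epsilon,X)=\epsilon^Nq_{y/\epsilon}(X)$. Define $X^0\in U^I$ by
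$X^0_{\alpha,s}:=y^{e\alpha}$. Then $\Phi(0,X^0)=0$. Also $X^0\ne0$, since
$F(0)\ne0$ forces some $y_i$ to be nonzero.

We claim that the derivative of $\Phi$ with respect to $X$ at $(0,X^0)$ is
surjective. On the factor $U$ with index $(\alpha,1)$ it is multiplication
by $\ell y^{m\alpha}$. So by \eqref{E:span} it is enough to show that each
$y^\beta$ with
\[
  Nm+Ne-e<|\beta|\le Nm+Ne
\]
lies in $y^{m\alpha}U$ for some $\alpha\in A$. Since $Ne-n(m-1)=ne\ge e$,
we have
\[
  \sum_{i=1}^n\left\lfloor\frac{\beta_i}{m}\right\rfloor
  \ge\frac{|\beta|-n(m-1)}{m}\ge N.
\]
Hence some $\alpha\in A$ satisfies $m\alpha_i\le\beta_i$ for all $i$. Then
$|\beta-m\alpha|\le Ne$, so $y^{\beta-m\alpha}\in U$. This proves the claim.

By the claim, $\Phi^{-1}(0)$ is smooth over the $\epsilon$-line at the
$k$-point $(0,X^0)$. On the irreducible component through this point, the
conditions $\epsilon\ne0$ and $X\ne0$ therefore define nonempty open
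subsets. Since $k$ is large, their intersection contains a $k$-point
$(\epsilon,X)$. Take $\lambda:=1/\epsilon$.
\end{proof}

\begin{remark}
Scaling by an existentially quantified constant from a large field is also
the device by which valuations on function fields in one variable are
defined in \cite{BDD} and \cite{Daa}. There the required zeros come from
local-global principles for curves over complete fields. The surjectivity
claim above is a crude relative of the tangent space computation in
\cite{FOS12}.
\end{remark}

\section{Defining algebraic dependence}\label{S:dependence}

This section contains the proofs of Theorems \ref{T:main}, \ref{T:optimal}
and~\ref{T:predicate}. The polynomial $\Delta$ of Lemma~\ref{L:anisotropic}
can have any degree. The next lemma lets us avoid its zeros with a fixed
number of trials.

\begin{lemma}\label{L:translates}
Let $k$ be an infinite field, and let $\Delta\in k[T_1,\ldots,T_n]$ be
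nonzero. Then there are $v_0,\ldots,v_n\in k^n$ such that the polynomials
$\Delta(T+v_j)$ have no common zero in $\kbar^n$.
\end{lemma}

\begin{proof}
Take $v_0:=0$. Given $v_0,\ldots,v_{j-1}$, choose a point on each irreducible
component of the common zero set of the corresponding translates. Since
$k^n$ is Zariski dense, some $v_j\in k^n$ has $\Delta(z+v_j)\ne0$ for all the
chosen points $z$. So each step lowers the dimension of the common zero set
until it is empty, which happens by the step $j=n$.
\end{proof}

\begin{proposition}\label{P:criterion}
Let $K$ be finitely generated over a large field $k$, and let $\ell$ and $q$
be as in Section~\ref{S:forms}, with $\ell\ne0$ in $k$. For $t\in K^n$, the
following are equivalent:
\begin{enumerate}
\item[(a)] $t_1,\ldots,t_n$ are algebraically dependent over $k$.
\item[(b)] For all $v_0,\ldots,v_n\in k^n$ there are $b\in k^n$ and
$\lambda_0,\ldots,\lambda_n\in k^\times$ such that each of the $n+1$ forms
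$q_{\lambda_j(t-b-v_j)}$ has a nontrivial zero over $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (b): Let $F$ be a nonzero polynomial over $k$ with
$F(t)=0$. Given the $v_j$, choose $b\in k^n$ with $F(b+v_j)\ne0$ for
all $j$. Apply Lemma~\ref{L:isotropic} to $y=t-b-v_j$ and the polynomial
$F(Y+b+v_j)$.

(b) $\Rightarrow$ (a): Suppose that $t$ is independent. Take $\Delta$ from
Lemma~\ref{L:anisotropic} and $v_0,\ldots,v_n$ from
Lemma~\ref{L:translates}. For every $b\in k^n$ there is $j$ with
$\Delta(b+v_j)\ne0$. Then $q_{\lambda(t-b-v_j)}$ has no nontrivial zero for
any $\lambda\in k^\times$, so (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Replace $k$ by the constant field, which is again large. Let
$\ell_0:=2(n+1)^{n-1}$. We take $\ell=\ell_0$ if $\ell_0\ne0$ in $K$, and
$\ell=\ell_0+1$ otherwise; this case distinction needs no quantifiers.

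Let $\theta_n(a,t)$ be condition (b) of Proposition~\ref{P:criterion} with
$S_a$ in place of $k$. Membership in $S_a$ is existential. It occurs in the
hypothesis for the universal variables $v_j$, and in the conclusion for the
existential variables $b$ and $\lambda_j$. So $\theta_n$ is
$\forall\exists$. By Propositions \ref{P:good} and~\ref{P:criterion}, each
of the formulas
\[
  (\exists a)\bigl(\gamma(a)\wedge\theta_n(a,t)\bigr)
  \qquad\text{and}\qquad
  (\forall a)\bigl(\theta_n(a,t)\vee\neg\gamma(a)\bigr)
\]
defines algebraic dependence over $k$. The first is equivalent to an
$\exists\forall\exists$ formula. Since $\neg\gamma$ is $\exists\forall$, the
second is equivalent to a $\forall\exists\forall$ formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:optimal}]
Let $k_0$ be an algebraically closed field of the given characteristic. Take
indeterminates $t_1,\ldots,t_{n+1}$, and write $t=(t_1,\ldots,t_n)$. Let
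$\Omega$ be an algebraic closure of $k_0(t_1)$, and put
$M:=\Omega(t_2,\ldots,t_{n+1})$. Every finitely generated extension of $M$
is a function field over $\Omega$, so $\psi_n(t)$ holds in it. Every subfield
$K\subseteq M$ that is finitely generated over $k_0(t)$ is a function field
over $k_0$, so $\psi_n(t)$ fails in it. Below, $\chi$ denotes a
quantifier-free formula, and $y$ has length $m$.

Suppose that $\psi_n$ is $(\exists y)(\forall z)\,\chi(t,y,z)$. Choose a
witness $y\in M^m$. Then $\psi_n(t)$ also holds in $K=k_0(t,y)$, which is a
contradiction.

Suppose that $\psi_n$ is $(\forall y)(\exists z)\,\chi(t,y,z)$. Let $\eta$
be any point of the scheme $\Aff^m_M$. Then $\psi_n(t)$ holds in the residue
field of $\eta$. Applying it to the coordinates of $\eta$, we obtain a tuple
$g_\eta$ of quotients of polynomials over $M$ such that $\eta$ satisfies the
condition
\[
  \text{the denominators of $g_\eta$ are nonzero at $y$, and
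  $\chi(t,y,g_\eta(y))$ holds.}
\]
This condition defines a constructible subset of $\Aff^m_M$. The
constructible topology is compact, so finitely many of these subsets cover
$\Aff^m_M$. Let $K$ be generated over $k_0(t)$ by the coefficients of the
corresponding $g_\eta$. For every $y\in K^m$, one of the tuples $g_\eta(y)$
is a witness with entries in $K$. So $\psi_n(t)$ holds in $K$, which is again
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:predicate}]
With a predicate for $k$, and with $\ell$ chosen as in the proof of
Theorem~\ref{T:main}, condition (b) of Proposition~\ref{P:criterion} is
$\forall\exists$.

Now let $n\ge2$, and suppose that a formula
$(\exists y)(\forall z)\,\chi(t,y,z)$ works, with $\chi$ quantifier-free and
$y$ of length $m$. Let $k$ be an algebraic closure of
$\Q(c_0,\ldots,c_{m+n})$, where the $c_i$ are indeterminates. Let
$K:=k(t_2,\ldots,t_n)$ be a rational function field, and put
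$t_1:=\sum_ic_it_2^i$. Then $t$ is dependent over $k$, so there is a witness
$y\in K^m$.

Let $k_1$ consist of the elements of $k$ that are algebraic over $\Q(t,y)$,
and put $K_1:=k_1(t,y)$. Then $k_1$ is algebraically closed, and
$K_1\cap k=k_1$. So $(K_1,k_1)$ is a substructure of $(K,k)$ containing $t$
and $y$, and the formula holds in it. Hence $t_1$ is algebraic over
$k_1(t_2,\ldots,t_n)$. This field is relatively algebraically closed in $K$,
so it contains $t_1$, and all the $c_i$ lie in $k_1$. That is impossible,
because $\trdeg(k_1|\Q)\le m+n$.
\end{proof}

\section{Defining constants that are algebraic over $\Q$}\label{S:algebraic}

It remains to prove Theorem~\ref{T:algebraic}. As in \cite[\S3]{Poo07}, we
first place the constant field in a definable family of subsets, and then
pick it out of the family. A \defi{definable family} is always one given by
formulas independent of $K$.

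In characteristic $2$ the field $k$ is large, and $\psi_1$ applies.
Otherwise we may pass to $K(\sqrt{-1})$, since this field and its subfield
$K$ are uniformly interpretable in $K$. So throughout this section $K$ is a
function field with constant field $k$, where $\Char k\ne2$,
$\sqrt{-1}\in k$, and $k$ is large or algebraic over $\Q$. Put
$d:=\cd_2(k)$.

For a field $M$ of characteristic not $2$, the \defi{symbol}
$(a_1,\ldots,a_m)_M\in H^m(M,\Z/2\Z)$ is the cup product of the square
classes of the $a_i$. The empty symbol is nonzero, and a symbol with an
entry $0$ is taken to be zero. We use the following facts.

1) Symbols generate $H^m(M,\Z/2\Z)$, and a symbol vanishes if and only if
the associated Pfister form has a nontrivial zero \cite{Voe03,OVV07}. So its
vanishing is a first-order condition. We need this only for $m\le3$.
A nonzero symbol stays nonzero in an extension of odd degree.

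2) If $k$ is algebraic over $\Q$, then $d\le2$. If moreover $d=2$, then $k$
has a nonarchimedean place whose local degree is not divisible by $2^\infty$
\cite[II.4.4, Proposition~13, and II.3.3, Proposition~9]{Ser02}.

3) A field whose absolute Galois group is a pro-$2$ group is large
\cite{Jar03}.

\smallskip
By a \defi{chart} for $z\in K-k$ we mean an integral $k$-variety $V$ with an
\'etale morphism $(z_1,\ldots,z_r)\colon V\to\Aff^r$, such that $z_1=z$ and
$K$ is purely inseparable over $k(V)$. Every transcendence basis of $K|k$
that starts with $z$ comes from a chart.

\begin{lemma}\label{L:residue}
Let $V$ be a chart for $z$, let $l|k$ be a field extension, and let
$P\in V(l)$. Put $\theta:=z(P)$. Let $u_1,\ldots,u_m\in k(z)$ be regular and
nonzero at $\theta$, and let $u\in k(z)$ vanish to odd order in $z-\theta$.
If $(u_1(\theta),\ldots,u_m(\theta))_l\ne0$, then
$(u_1,\ldots,u_m,u)_K\ne0$.
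\end{lemma}

\begin{proof}
Expansion at $P$ embeds $k(V)$ in $l'((z-\theta))$, where $l'$ is the
iterated Laurent series field over $l$ in the $z_i-z_i(P)$ with $i\ge2$.
There the symbol has residue $(u_1(\theta),\ldots,u_m(\theta))_{l'}$, which
is nonzero. So the symbol is nonzero over $k(V)$, and $[K:k(V)]$ is odd.
\end{proof}

For a subfield $F\subseteq K$, write $\delta(F)\le m$ if
$(a_0,\ldots,a_m)_K=0$ for all $a_0,\ldots,a_m\in F$.

\begin{lemma}\label{L:delta}
Let $0\le m\le\min(d,2)$. Let $F\subseteq K$ be a subfield such that $k$ is
algebraic over $F\cap k$. If $\delta(F)\le m$, then $F\subseteq k$.
\end{lemma}

\begin{proof}
Suppose that $z\in F-k$, and let $V$ be a chart for $z$. Take the fixed field
of a Sylow $2$-subgroup of $\Aut(\kbar|k)$, and let $l$ be a finite extension
of it with $V(l)\ne\emptyset$. By 3), $l$ is large. Its absolute Galois group
is open in a torsion-free pro-$2$ group of cohomological dimension $d$, so it
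too has dimension $d$ \cite{Ser65}. Hence $H^m(l,\Z/2\Z)\ne0$, and we can fix
a nonzero symbol $(a_1,\ldots,a_m)_l$.

For $j=0,\ldots,m$ we construct an $l$-variety $V_j$ that is \'etale over
$V_l$ and has an $l$-point, together with polynomials
$\phi_1,\ldots,\phi_j$ over $F\cap k$, such that $a_i\phi_i(z)$ is the square
of a unit on $V_j$ for all $i\le j$. Start with $V_0:=V_l$. Given $V_j$,
choose $P\in V_j(l)$, and let $\phi_{j+1}$ be the minimal polynomial of
$\theta:=z(P)$ over $F\cap k$. Since the characteristic is not $2$, the root
$\theta$ has odd multiplicity:
\[
  \phi_{j+1}(T)=(T-\theta)^{2e+1}\rho(T),\qquad
  \rho\in l[T],\quad\rho(\theta)\ne0.
\]
If $j<m$, consider the hypersurface $a_{j+1}w^2=(z-\theta)\rho(z)$ in
$V_j\times\Aff^1$. It is smooth at $(P,0)$, and $w$ is part of a system of
local parameters there. Since $l$ is large, the open subset $w\ne0$ has an
$l$-point. This open subset serves as $V_{j+1}$.

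When $j=m$, apply Lemma~\ref{L:residue} at the image of $P$ in $V(l)$. It
gives $(\phi_1(z),\ldots,\phi_{m+1}(z))_K\ne0$. The entries lie in $F$, which
contradicts $\delta(F)\le m$.
\end{proof}

\begin{proposition}\label{P:family}
There is a definable family of subsets of $K$ that contains $k$ whenever $k$
is algebraic over $\Q$.
\end{proposition}

\begin{proof}
Let $k$ be algebraic over $\Q$. Elliptic curves over $\Q$ fall into
infinitely many geometric isogeny classes, and each such curve has a
quadratic twist of positive rank. Only finitely many classes occur in the
Albanese variety of $K\kbar|\kbar$. So there is an elliptic curve
$E\colon y^2=g(x)$ over $\Q$, with $g$ a monic cubic, such that $E(\Q)$ is
infinite and $E(K\kbar)=E(\kbar)$. (Compare \cite[\S3]{Poo07}.) It follows
that
\begin{equation}\label{E:twists}
  \text{for $c\in k^\times$, all solutions of $cy^2=g(x)$ in $K$ lie in $k$.}
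\end{equation}
Let $B:=x(E(K)-\{O\})\subseteq k$. We will show that $k$ is one of three
sets. Each is defined by a fixed formula, whose parameters are the
coefficients of $g$ and at most two further elements $c_1,c_2$. Letting the
parameters vary then gives the family.

Let $\calA$ be a set of $j$-tuples in $k^\times$. Call $u,u'\in K^\times$
\defi{equivalent} if $(\alpha,uu')_K=0$ for all $\alpha\in\calA$.
A \defi{collision} for $z\in K$ is a pair $(P,P')$ of points of $E(K)-\{O\}$
such that $z-x(P)$ and $z-x(P')$ are distinct, nonzero and equivalent. Let
$D(\calA)$ be the set of $z\in K$ with the following property: for every
$Q\in E(K)$ there is a collision $(P,P')$ for $z$ such that $(P+Q,P'+Q)$ is
also a collision for $z$. We make two observations.
\begin{enumerate}
\item\label{I:sound}
Suppose that over every finite extension of $k$, some $\alpha\in\calA$ has
nonzero symbol. Then $D(\calA)\subseteq k$.

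\noindent{\em Proof:} Let $z\in K-k$, and let $V$ be a chart for $z$. Every
$b\in k$ outside a finite set $\Sigma$ is a value of $z$ on $V(\kbar)$. For
such $b$ and any $b'\in k-\{b\}$, Lemma~\ref{L:residue} shows that $z-b$ and
$z-b'$ are not equivalent. So only finitely many points occur in collisions
for $z$, and only finitely many $Q$ are differences of such points. Since
$E(K)$ is infinite, $z\notin D(\calA)$.

\item\label{I:failure}
If $c\in k-D(\calA)$, then some number field $k_0\subseteq k$ contains
infinitely many pairwise inequivalent elements of $c-B$.

\noindent{\em Proof:} Let $Q$ be a point for which the defining property
fails, and let $k_0:=\Q(c,Q)$. For all but finitely many $P\in E(\Q)$, both
$c-x(P)$ and $c-x(P+Q)$ are defined and lie in $k_0^\times$. If they fell
into finitely many equivalence classes, infinitely many $P$ would give the
same pair of classes. Two of these points, chosen with $x(P)\ne x(P')$ and
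$x(P+Q)\ne x(P'+Q)$, would contradict the choice of $Q$.
\end{enumerate}

Let $\calA_0$ consist of the empty tuple, so that equivalence means equality
modulo squares. By \eqref{I:sound}, $D(\calA_0)\subseteq k$. If equality
holds, we are done.

Otherwise choose $c_1\in k-D(\calA_0)$, and let $\calA_1$ be the set of
nonzero elements of $c_1-B$. By \eqref{I:failure}, $\calA_1$ has infinite
image in $k^\times/k^{\times2}$. A finite extension kills only finitely many
square classes, so $D(\calA_1)\subseteq k$ by \eqref{I:sound}. If equality
holds, we are done.

Otherwise choose $c_2\in k-D(\calA_1)$, and take $k_0$ as in
\eqref{I:failure} for $c_2$ and $\calA_1$. For a place $v$ of $k$, let $k_v$
be the union of the completions at $v$ of the number fields in $k$. We claim
that
\begin{equation}\label{E:places}
\begin{gathered}
  \text{for arbitrarily large primes $p$, there are a place $v\mid p$ of $k$}\\
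  \text{and $b_1,b_2\in B$ with $(c_1-b_1,c_2-b_2)_{k_v}\ne0$.}
\end{gathered}
\end{equation}
Fix a bound $p_0$. A $p$-adic field has finitely many square classes. So
there are inequivalent $u,u'\in(c_2-B)\cap k_0^\times$ such that $uu'$ is a
square at every place of $k_0$ above a prime $\le p_0$. Then $(a,uu')_k\ne0$
for some $a\in\calA_1$. Over each number field between $k_0(a,\sqrt{-1})$
and $k$, this symbol is locally nonzero at a finite nonempty set of
nonarchimedean places, by the Hasse principle. The inverse limit of these
sets is nonempty, and it gives a place $v$ of $k$ with $(a,uu')_{k_v}\ne0$.
This place lies above a prime $p>p_0$, and one of $(a,u)_{k_v}$ and
$(a,u')_{k_v}$ is nonzero. This proves \eqref{E:places}.

Let $D'$ be the set of $z\in K$ such that
\[
  (c_1-b_1,\,c_2-b_2,\,x/y)_K=0
\]
for all $b_1,b_2\in B$ and all $x,y\in K$ with $g(z)y^2=g(x)\ne0$. (Such
twists go back to \cite{Den78}; they supply local parameters in a similar way
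in \cite[\S4]{Poo07}.) By \eqref{E:twists} and 2), we have $k\subseteq D'$.
We finish by showing that no $z\in K-k$ lies in $D'$.

Choose a chart $V$ for $z$ on which $g(z)$ is a unit. It is geometrically
integral. Spread $V$, its \'etale coordinates and the unit $g(z)$ out over a
ring of $S$-integers of a number field in $k$. Take $p,v,b_1,b_2$ as in
\eqref{E:places}. If $p$ is large enough, then $p$ is odd, the equation of
$E$ has good reduction at $p$, and by the Lang--Weil estimates the model of
$V$ has a point $\bar P$ over the residue field of $k_v$. Put
$\bar\theta:=z(\bar P)$. Choose $\bar R\in E(\overline{\F}_p)$ with
$x(\bar R)=\bar\theta$, and let $m$ be its order. Since
$g(\bar\theta)\ne0$, we have $\bar R\ne-\bar R$.

The reduction map $E[m](\overline{k_v})\to E[m](\overline{\F}_p)$ is
surjective, and its kernel is a $p$-group. So $\bar R$ has an odd number of
preimages. Their $x$-coordinates are distinct, because $\bar R\ne-\bar R$.
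They are exactly those $x$-coordinates of points of $E[m]$ that reduce to
$\bar\theta$, so they are permuted by the absolute Galois group of $k_v$.
Hence some preimage $R$ has $\theta:=x(R)$ of odd degree over $k_v$. Put
$l:=k_v(\theta)$. Then $(c_1-b_1,c_2-b_2)_l\ne0$. By Hensel's lemma, $\bar P$
lifts to a point $P\in V(l)$ with $z(P)=\theta$.

Let $s^2=g(z)$, and write $m\cdot(z,s)=(x_m,sy_m)$ on $E$, with
$x_m,y_m\in\Q(z)$. Then $g(z)y_m^2=g(x_m)\ne0$. As a function of the generic
point $(z,s)$ of $E$, we have $x_m/y_m=s\cdot[m]^*(x/y)$. Now $x/y$ is a
uniformizer at $O$, the map $[m]$ is \'etale, $s$ is a unit at $R$, and
$z-\theta$ is a uniformizer at $R$. So $x_m/y_m$ has a simple zero at
$z=\theta$. By Lemma~\ref{L:residue}, $(c_1-b_1,c_2-b_2,x_m/y_m)_K\ne0$.
Thus $z\notin D'$, and $D'=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:algebraic}]
Let $\calF_0$ consist of the sets $S_a$ and the members of the family of
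Proposition~\ref{P:family}. By Propositions \ref{P:good} and~\ref{P:family},
$k\in\calF_0$. For $F\in\calF_0$ and $z\in K$, put
\[
  L(F,z):=\{y\in K:(z-b,y-b')_K=0\text{ for all }b,b'\in F\}.
\]
Suppose for the moment that $d=0$ and $z\notin k$. The relative algebraic
closure of $k(z)$ in $K$ has $\cd_2\le1$
\cite[II.4.2, Proposition~11]{Ser02}, so it is contained in $L(k,z)$. If $y$
is transcendental over $k(z)$, take a chart with $z_1=z$ and $z_2=y$. It has
a $\kbar$-point at which $z$ and $y$ take values $b,b'\in k$. Expanding at
this point as in Lemma~\ref{L:residue} gives $(z-b,y-b')_K\ne0$. So $L(k,z)$
is exactly the relative algebraic closure of $k(z)$, and
$\delta(L(k,z))\le1$.

Now let $d$ be arbitrary. Among the members of $\calF_0$ and the sets
$L(F,z)$, keep those that are fields and that contain $S_a$ for every
good $a$. They form a definable family $\calF$. By Proposition~\ref{P:good},
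we have $k\in\calF$, and if $k$ is large then every $F\in\calF$ contains $k$.
So in all cases $k$ is algebraic over $F\cap k$ for every $F\in\calF$.

Define $d'\in\{0,1,2\}$ by the following first-order case distinction.
\begin{itemize}
\item If every $F\in\calF$ has elements $a,b$ with $(a,b)_F\ne0$, put $d':=2$.
\item If not, and $K$ is the union of the $F\in\calF$ with $\delta(F)\le1$,
put $d':=0$.
\item In the remaining case, put $d':=1$.
\end{itemize}
If $d\le1$, then the first condition fails for $F=k$. If $d=0$, then the
second holds, because of the fields $k$ and $L(k,z)$. Hence $d'\le d$.

We claim that $d'=d$ when $k$ is algebraic over $\Q$. This is clear if $d=0$.
If $d=1$, then by Lemma~\ref{L:delta} every $F\in\calF$ with $\delta(F)\le1$
lies in $k$. Since $k\ne K$, we get $d'=1$. Let $d=2$, and let $F\in\calF$.
If $F\not\subseteq k$, then Lemma~\ref{L:delta} with $m=1$ gives $a,b\in F$
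with $(a,b)_F\ne0$. If $F\subseteq k$, take a place $v$ as in 2). Some number
field $F_0\subseteq F$ has $[F_v:(F_0)_v]$ odd as a supernatural number.
A quaternion algebra over $F_0$ that is ramified at $v$ then stays nonsplit
over $F$. So $d'=2$, and the claim is proved.

Let $\tilde k$ be the union of the sets $S_a$ with $a$ good and the fields
$F\in\calF$ with $\delta(F)\le d'$. It is defined by a formula independent
of $K$. Since $d'\le\min(d,2)$, Proposition~\ref{P:good} and
Lemma~\ref{L:delta} give $\tilde k\subseteq k$. If $k$ is large, then $k=S_a$
for some good $a$. If $k$ is algebraic over $\Q$, then $k\in\calF$ and
$\delta(k)\le d=d'$. In both cases $\tilde k=k$.
\end{proof}

\end{document}
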